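\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\vN}{\mathfrak{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cen}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ub}{\overline{U}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}

\begin{document}
\title{The time slice axiom beyond perturbation theory on globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chilian and Fredenhagen proved the time slice axiom for interacting scalar fields in the sense of formal power series. Their argument applies at finite coupling if one is given local S-matrices whose free net already satisfies the axiom. We show that such S-matrices exist, for polynomial interactions of any degree, on every globally hyperbolic spacetime. More precisely, the C*-algebra defined by causal factorization and the field equation has a faithful irreducible representation in which, for all interactions simultaneously, the von Neumann algebra of a causally convex region is generated by any neighbourhood of one of its Cauchy surfaces. No additional relations and no perturbations of the metric are needed.
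\end{abstract}

\section{Introduction}
A field theory is deterministic if the observables near a Cauchy surface generate all others. This requirement, the time slice axiom or primitive causality, goes back to Haag and Schroer \cite{HS}. For free fields it follows from the solution of the Cauchy problem, and in superrenormalizable models such as $\varphi^4_2$ from the finite speed of propagation \cite{GJ}. Chilian and Fredenhagen \cite{CF} proved it for scalar fields in renormalized perturbation theory. The part of their result which concerns the free field has since been extended to nonpolynomial functionals \cite{HRV}.

The passage from free to interacting fields in \cite{CF} uses only the causal factorization of the local S-matrices. Beyond perturbation theory it therefore gives a conditional statement: one needs a solution of the factorization identity such that the net generated by all its S-matrices, including the nonlinear ones, satisfies the axiom. Buchholz and Fredenhagen \cite{BF} later introduced the \emph{dynamical algebra} $\A$, the C*-algebra generated by unitary S-matrices subject to causal factorization and the field equation. With norm closed local algebras it violates the axiom, because it has automorphisms which act only in a compact region (see the introduction of \cite{BDFR2}).

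The closest earlier results are due to Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR}. They show that if the axiom holds in a representation for one Lagrangian, it carries over to other Lagrangians. They also derive the axiom from a further postulate, the unitary Master Ward Identity, imposed on a larger algebra which contains perturbations of the metric. This leaves the question whether the axiom can hold for polynomial interactions alone, with no further relations.

We answer this question affirmatively. We construct a faithful irreducible representation of $\A$ in which the von Neumann algebras $\vN_g$ of the interacting nets satisfy
\[
\vN_g(N)=\vN_g(\Oc)
\]
for every polynomial interaction $g$ with past compact support, every causally convex region $\Oc$ and every neighbourhood $N\subset\Oc$ of a Cauchy surface of $\Oc$ (Theorem \ref{main}). The dimension of spacetime and the degree, sign and size of the couplings are arbitrary. Where the interaction is switched on, the S-matrices of linear sources in $N$ can be made to generate the whole algebra. The representation may be chosen to contain any given pure state of the free field. In particular, $\A$ is primitive, as postulated by Haag and Kastler \cite{HK}.

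The proof rests on a study of the planar diagrams which record how a relation between S-matrices is derived (Section \ref{sec:diagrams}). In a first step we use them to show that a product of S-matrices which commutes with the observables of a time slice also commutes with those of its domain of dependence (Section \ref{sec:commutants}). In a second step we show that a sufficiently long generic product of S-matrices in the slice obeys no relations except such commutation relations. It can therefore be made to act like any prescribed S-matrix from the domain of dependence (Section \ref{sec:nets}). Diagrams and the normal form argument for HNN extensions are standard in combinatorial group theory \cite{LS,BP}. Free elements are used in a similar spirit to construct faithful irreducible representations in \cite{Choi} and highly transitive actions in \cite{HO}.

Our representation is obtained by transfinite induction. We do not claim that it is continuous in the couplings, that it is locally normal with respect to a Fock representation, or that it contains a vacuum. The theorem settles the compatibility of determinism with the algebraic relations; it does not construct the physical states of a model such as $\varphi^4_4$.

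Notations and conventions: $M$ is a connected globally hyperbolic spacetime of dimension at least two, and $\D(M)$ is the space of real test functions. Integrals are taken with the metric volume. We write $J_\pm$ and $I_\pm$ for causal and chronological futures and pasts, and $J=J_+\cup J_-$. A \emph{region} is a connected open set. A closed set is \emph{past compact} if it meets every $J_-(x)$ in a compact set; future compactness is defined dually. ``Near $X$'' means ``on a neighbourhood of $X$''. The cardinality of the continuum is $\cc$. For causality theory and Green operators we refer to \cite{BGP}.

\section{The dynamical algebra and its diagrams}\label{sec:diagrams}
Let $P$ be the Klein-Gordon operator, with any mass and curvature coupling, and fix $k\in\{3,4,\dots,\infty\}$. A \emph{potential} is a polynomial $V(x,\varphi)=\sum_{j\ge1}v_j(x)\varphi^j$ of finite degree at most $k$ with real smooth coefficients. Its support is $\bigcup_j\supp v_j$. Let $\F$ be the space of functionals
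\[
F(\varphi)=c+\int V(x,\varphi(x))\ ,\qquad c\in\RR\ ,
\]
with compactly supported potential. Support and degree of $F$ are those of $V$, and we identify $V$ with the functional for which $c=0$. Two functionals \emph{agree} on a set if their potentials coincide there. The additive group $\D(M)$ acts on $\F$ by shifting the field in the total action,
\[
(\psi\cdot F)(\varphi)=F(\varphi+\psi)-\int(\varphi+\tfrac12\psi)P\psi\ .
\]
The potential of $\psi\cdot F$ is
\begin{equation}\label{potential}
V(x,\varphi+\psi(x))-V(x,\psi(x))-\varphi\,(P\psi)(x)\ .
\end{equation}

Let $\G$ be the group with generators $S(F)$, $F\in\F$, and relations $S(0)=1$ and
\begin{align}
S(F+G+H)&=S(F+G)S(G)^{-1}S(G+H)\ ,\label{causal}\\
S(\psi\cdot F)&=S(F)\ ,\label{shift}
\end{align}
where \eqref{causal} is imposed whenever $\supp F\cap J_-(\supp H)=\emptyset$. By Proposition \ref{surface} this means that $\supp F\subset I_+(\Sigma)$ and $\supp H\subset I_-(\Sigma)$ for some smooth spacelike Cauchy surface $\Sigma$. Relation \eqref{shift} is the field equation. By \eqref{causal}, S-matrices with spacelike separated supports commute, and the $S(c)$, $c\in\RR$, form a central subgroup $\R$ with $S(F+c)=S(c)S(F)$. The dynamical algebra $\A$ is the universal C*-algebra for the unitary representations of $\G$ in which $S(c)=e^{ic}$. For $k=\infty$ this is the on-shell algebra of \cite{BF}. Finite $k$ corresponds to a finite dimensional space of interaction terms, as in \cite{CF}.

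For a compactly supported potential $b$, the relative S-matrices
\[
S_b(F)=S(b)^{-1}S(b+F)
\]
again satisfy \eqref{causal}. We write $\G_b(X)$ for the group generated by those with $\supp F\subset X$. It contains $\R$.

We now describe relations in $\G$ by diagrams. By inserting letters $S(0)^{\pm1}$, every word can be brought into the alternating form
\begin{equation}\label{alternating}
S(F_1)^{-1}S(F_2)\cdots S(F_{2n-1})^{-1}S(F_{2n})\ .
\end{equation}
If such a word equals $1$, this already follows from \eqref{causal} and \eqref{shift}. Indeed, the substitution $S(F)\mapsto S(0)^{-1}S(F)$ preserves the word and each of these relations, and makes $S(0)=1$ trivial.

We use van Kampen's lemma in its dual form, in which diagrams are also called pictures \cite{BP}. It states that a word is a consequence of given relators if and only if it is the boundary word of a diagram of the following kind. A closed disc contains finitely many disjoint small discs, the \emph{junctions}, and finitely many disjoint simple curves outside them, the \emph{strands}, which end on junctions or on the outer boundary. Each strand has a label $F\in\F$, and its two sides are distinguished. We call them its future and its past side. Crossing the strand from the future to the past side is read as $S(F)$, and the opposite crossing as $S(F)^{-1}$. Around every junction one reads a relator or its inverse, and around the outer boundary the given word.

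There are \emph{causal junctions} and \emph{shift junctions}, with the respective words
\[
S(F+G+H)S(G+H)^{-1}S(G)S(F+G)^{-1}\ ,\qquad S(\psi\cdot F)S(F)^{-1}\ .
\]
For each causal junction $a$ we fix a smooth Cauchy surface $\Sigma_a$ separating $\supp F$ from $\supp H$ as above. Since the words alternate, the circle bounding a junction consists alternately of \emph{past arcs}, which lie between the past sides of two strands, and \emph{future arcs}. At a causal junction the labels at the ends of a past arc differ by $F$, so they agree near $J_-(\Sigma_a)$. The labels at the ends of a future arc differ by $H$, so they agree near $J_+(\Sigma_a)$.

Strands and arcs are the edges of a plane graph $\Gamma$. Its nodes are the ends of the strands, and $F_e$ denotes the label at the node $e$. The nodes on the outer boundary, the \emph{terminals}, are the letters of the boundary word. At every other node a strand, a past arc and a future arc meet.

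For $x\in M$, let $\Gamma_x$ be obtained from $\Gamma$ by deleting, at each causal junction $a$, the past arcs if $x\in I_+(\Sigma_a)$ and the future arcs if $x\in I_-(\Sigma_a)$. Then $\Gamma_z\subset\Gamma_x$ for all $z$ near $x$. A \emph{resolution} of $\Gamma_x$ is obtained by keeping only one type of arc at every junction where both are still present. It is a disjoint union of cycles and of paths which join the terminals in pairs. Every edge of $\Gamma_x$ belongs to some resolution. Note also that if a path or cycle alternates between strands and arcs, then the past sides of all its strands lie on the same side of it.

For a path $\gamma$ in $\Gamma$ let $\psi_\gamma\in\D(M)$ be the sum of the shifts along $\gamma$. Here an arc of a shift junction counts as $\psi$ when traversed from $F$ to $\psi\cdot F$, and as $-\psi$ otherwise. If $\gamma\subset\Gamma_x$ leads from $e$ to $e'$, then $\psi_\gamma\cdot F_e$ and $F_{e'}$ agree near $x$. The hyperbolicity of the field equation enters through the following fact.

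\begin{prop}\label{holonomy}
If $\gamma$ is a closed path in $\Gamma_x$, then $\psi_\gamma=0$ near $x$.
\end{prop}
\begin{proof}
It suffices to treat simple cycles. Suppose that the compact set
\[
B=\{x\in\supp\psi_\gamma:\ \gamma\subset\Gamma_x\}
\]
is nonempty for some simple cycle $\gamma$, and choose such a cycle with minimal interior.

Let $x\in B$. Then no edge of $\Gamma_x$ leaves $\gamma$ towards the interior. Otherwise we could follow a resolution containing this edge. There are no terminals inside $\gamma$, so we would return to $\gamma$, and we would do so at a different node because nodes have degree three. This would split $\gamma$ into two cycles in $\Gamma_x$ with smaller interiors. Their shifts vanish near $x$ and add up to $\psi_\gamma$, a contradiction.

Suppose that $\gamma$ contains two consecutive arcs. The strand at their common node points outwards, so their junction lies inside $\gamma$. All arcs of this junction belong to $\Gamma_x$, and none leaves $\gamma$ inwards. Hence $\gamma$ is the boundary of the junction and $\psi_\gamma=0$, which is impossible.

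Thus $\gamma$ alternates between strands and arcs. Assume that the past sides of its strands face the interior; the other case follows by time reversal. At the ends of a future arc of $\gamma$ the past arcs then point inwards, so they are absent from $\Gamma_x$. Hence every future arc of $\gamma$ belongs to a causal junction $a$ with $B\subset I_+(\Sigma_a)$.

Let $y\in B$ minimize a time function. For $z\in J_-(y)$ close to $y$ we still have $\gamma\subset\Gamma_z$. So in a neighbourhood of $y$ the set $\supp\psi_\gamma$ meets $J_-(y)$ only in $y$. On the other hand, for a node $e$ of $\gamma$ the functionals $\psi_\gamma\cdot F_e$ and $F_e$ agree near $y$. Let $V$ be the potential of $F_e$. Comparing the linear terms in \eqref{potential} gives
\[
(P-q)\psi_\gamma=0\quad\text{near }y\ ,\qquad q(x)=\int_0^1\partial_\varphi^2V(x,s\psi_\gamma(x))\,ds\ .
\]
If $\eta\in\D(M)$ equals $1$ near $y$ and has sufficiently small support, the support of $f=(P-q)(\eta\psi_\gamma)$ therefore misses $J_-(y)$. But $\eta\psi_\gamma$ is the retarded solution with source $f$, so its support lies in $J_+(\supp f)$. This contradicts $y\in\supp\psi_\gamma$.
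\end{proof}

Call a family of smooth functions or potentials, indexed by the nodes, \emph{coherent} if the members at $e$ and $e'$ coincide near $x$ whenever $e$ and $e'$ are connected in $\Gamma_x$.

\begin{prop}\label{coherent}
Every diagram has the following properties.
\begin{enumerate}
\item There are $\beta_e\in\D(M)$ such that $\beta_e-\beta_{e'}=\psi_\gamma$ near $x$ for every path $\gamma\subset\Gamma_x$ from $e$ to $e'$. They are supported in the union of the supports of the shifts in the diagram, and any one of them may be taken to be zero. The potentials $V_e$ defined by
\begin{equation}\label{gauge}
\beta_e\cdot F_e=c_e+V_e\ ,\qquad c_e\in\RR\ ,
\end{equation}
form a coherent family.
\item Let $X_e^0,X_e^1\subset M$ be closed sets such that $e$ and $e'$ are never connected in $\Gamma_x$ when $x\in X^0_e\cap X^1_{e'}$. Then there is a coherent family of functions with $\theta_e=0$ near $X^0_e$ and $\theta_e=1$ near $X^1_e$.
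\item If the labels are replaced by any coherent family of compactly supported potentials, the new boundary word equals $1$ in $\G$.
\end{enumerate}
\end{prop}
\begin{proof}
Each $x\in M$ has an open neighbourhood $\Omega_x$ such that $\Gamma_z\subset\Gamma_x$ for $z\in\Omega_x$, the shifts of all cycles of $\Gamma_x$ vanish on $\Omega_x$, and $\Omega_x$ meets only those $X^i_e$ which contain $x$. Choose a root in every component of $\Gamma_x$, and let $\beta^x_e$ be the shift along a path in $\Gamma_x$ from $e$ to its root. Put $\theta^x_e=1$ if the component of $e$ contains a node $e'$ with $x\in X^1_{e'}$, and $\theta^x_e=0$ otherwise. These functions satisfy the required conditions on $\Omega_x$. The conditions are affine, so with a locally finite partition of unity, $\supp\lambda_i\subset\Omega_{x_i}$, we may take $\beta_e=\sum\lambda_i\beta^{x_i}_e$ and $\theta_e=\sum\lambda_i\theta^{x_i}_e$. We may also subtract one of the $\beta_e$ from all of them. Coherence of the $V_e$ holds because $\beta_{e'}\cdot F_{e'}$ agrees with $(\beta_{e'}+\psi_\gamma)\cdot F_e$ near $x$.

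For (iii), coherent labels are equal at the two ends of a strand and at the two nodes of a shift junction. Let $V_1,\dots,V_4$ be the new labels at a causal junction $a$, in the order of its word. Then $V_1-V_2$ and $V_4-V_3$ vanish near $J_-(\Sigma_a)$, while $V_1-V_4$ and $V_2-V_3$ vanish near $J_+(\Sigma_a)$. Hence $V_1-V_2+V_3-V_4=0$, and the junction is an instance of \eqref{causal} with $F=V_4-V_3$, $G=V_3$ and $H=V_2-V_3$.
\end{proof}

As a first application we check that the normalization $S(c)=e^{ic}$ is consistent.

\begin{prop}\label{centre}
If $S(c)=1$ in $\G$, then $c=0$.
\end{prop}
\begin{proof}
Take a diagram for $S(0)^{-1}S(c)$ with terminals $e,e'$, and let $\beta_e=0$. The terminals are connected in every $\Gamma_x$, so $V_{e'}=V_e=0$. Thus $P\beta_{e'}=0$, and $\beta_{e'}=0$ because its support is compact. Hence $c_e=0$ and $c_{e'}=c$.

The alternating sum of the numbers $c_f=F_f(\beta_f)-\frac12\int\beta_fP\beta_f$ around any junction vanishes. At a shift junction the two functionals $\beta_f\cdot F_f$ are equal. At a causal junction $a$ the constant terms of the labels cancel, and the integrands cancel in pairs on $J_-(\Sigma_a)$ and on $J_+(\Sigma_a)$. Summing over the junctions gives $c_e=c_{e'}$.
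\end{proof}

For a subgroup $K\supset\R$ let $\A(K)$ be the C*-subalgebra of $\A$ which it generates. A unitary representation of $K$ with $S(c)=e^{ic}$ is contained in the restriction of the representation which it induces on $\G$. It therefore extends to $\A(K)$. Taking $K=\R$, we see that $\A\ne0$.

\section{The time slice axiom for relative commutants}\label{sec:commutants}
Fix a complete timelike vector field on $M$, with flow $\Phi_t$. By a \emph{slab} we mean a set
\[
U=\{\Phi_t(y):\ |t|<\varepsilon,\ y\in B\}\ ,
\]
where $\varepsilon>0$ and $B$ is a nonempty, connected, relatively compact open subset of a smooth spacelike hypersurface. Throughout this section $b$ is a compactly supported potential, and $\Cen_b(U)$ denotes the centralizer of $\G_b(\Ub)$ in $\G$.

We shall probe diagrams with interactions which can be recognized from each of their germs. A potential $W$ with support $\Ub$ is a \emph{marker} for a set $\K\subset\F$ if it has the following two properties.
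\begin{itemize}
\item[(M1)] For $F\in\K$ and $\psi\in\D(M)$, the functionals $\psi\cdot F$ and $b+W$ do not agree near any point of $\Ub$.
\item[(M2)] If $\psi\cdot(b+W)$ and $b+W$ agree near $x\in U$, then $\psi(x)=0$.
\end{itemize}
Fix an integer $m$ with $3\le m\le k$. Call $\K$ \emph{small} if fewer than $\cc$ of its elements have degree $\ge m$. Call a potential \emph{rigid} on an open set if, for some $p\ge m$, it has degree exactly $p$ at every point of this set.

\begin{prop}\label{markers}
Every small set has a marker. If $b$ is rigid on $U$, the marker can be chosen linear in $\varphi$.
\end{prop}
\begin{proof}
We may assume $0\in\K$. Choose $f\in\D(M)$ which is positive on $U$ and zero elsewhere. Let $p=\max(m,\deg b)$ and $W_s=sf\varphi^p$, $s>0$. Suppose that (M1) fails for $W_s$ and $F$. By \eqref{potential}, on a nonempty open subset of $U$ the functional $F$ then has degree at most $p$, and its $p$-th coefficient equals $b_p+sf$. For a given coefficient function these open sets are disjoint for different $s$, so only countably many $s$ occur. Fewer than $\cc$ functions are $p$-th coefficients of elements of $\K$. Hence (M1) holds for some $s$. We may also require that $b_p+sf$ vanishes on no nonempty open subset of $U$. Comparing the coefficients of degree $p-1\ge2$ in \eqref{potential} then gives (M2).

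If $b$ is rigid on $U$, take $W_s=sf\varphi$. Now (M2) follows from the two highest coefficients of $b$ on $U$, and (M1) cannot fail for an $F$ of degree less than $m$. If shifts of one $F$ agree with $b+W_s$ and with $b+W_{s'}$ on a common nonempty open subset of $U$, the same two coefficients show that the shifts coincide there, so $s=s'$. Again each $F$ excludes only countably many $s$.
\end{proof}

Two terminals $e,e'$ form an \emph{isolated pair at $x$} if they lie in one component of $\Gamma_x$ and this component contains no other terminal. Then every resolution of $\Gamma_x$ joins them. Consequently the two letters have opposite exponents, and their past sides face the same one of the two boundary intervals between them. Let $E_-$ be the set of terminals in this open interval, and $E_+$ the set of terminals in the other one.

\begin{prop}\label{isolated}
Let $e,e'$ be two terminals of a diagram.
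\begin{enumerate}
\item Suppose that they are isolated at $x$. For $z\in J_+(x)$, no terminal in $E_-$ is connected in $\Gamma_z$ to a terminal outside $E_-$. For $z\in J_-(x)$ the same holds for $E_+$.
\item Suppose that they are isolated at every point of $\Ub$ and both carry the label $b+W$, where $W$ is a marker. Choose $\beta_e=0$ in \eqref{gauge}. Then $\beta_{e'}=0$ on $\Ub$. For every potential $F$ supported in $\Ub$ there is a coherent family $V'_f$ of compactly supported potentials which equals $b+F$ at $e$, the potential of $\beta_{e'}\cdot(b+F)$ at $e'$, and $V_f$ at all other terminals. The boundary word still equals $1$ if $W$ is replaced by $F$ in the letters $e$ and $e'$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take the resolution of $\Gamma_x$ which keeps the past arcs wherever they are present, and push its path from $e$ to $e'$ slightly to the past side. The resulting curve separates $E_-$ from all other terminals. It meets $\Gamma$ only where the path uses a future arc, and there it crosses the adjacent past arcs. These are absent from $\Gamma_x$, hence from $\Gamma_z$ for $z\in J_+(x)$. The second assertion follows by time reversal.

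(ii) Since $V_e=V_{e'}$ on $U$, (M2) gives $\beta_{e'}=0$ on $U$, hence on $\Ub$. Therefore
\[
\beta_{e'}\cdot(b+F)=\beta_{e'}\cdot(b+W)+F-W\ .
\]
By Proposition \ref{coherent}(ii) there is a coherent family $\eta_f$ which, near $\Ub$, equals $1$ at $e,e'$ and $0$ at all other terminals. Put $V'_f=V_f+\eta_f(F-W)$. The boundary words with labels $V_f$ and $V'_f$ both equal $1$ by Proposition \ref{coherent}(iii). By \eqref{shift} and \eqref{gauge} they differ from the original and the modified word, respectively, by the same element of $\R$.
\end{proof}

The next result says that the centralizer of a slab is localized in the spacelike complement of any compact acausal subset of the slab.

\begin{prop}\label{duality}
Let $C$ be a compact acausal subset of a slab $U$. Then
\[
\Cen_b(U)\subset\G_b(M\setminus J(C))\ .
\]
In particular, $\Cen_b(U)$ commutes with $S_b(F)$ whenever $J(\supp F)\subset J(C)$.
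\end{prop}
\begin{proof}
Write $u\in\Cen_b(U)$ in the form \eqref{alternating}. Let $W$ be a marker for the set consisting of $b$ and the labels of $u$. Since $u$ commutes with $S_b(W)$, there is a diagram for
\begin{equation}\label{commutator}
S(b+W)\,u\,S(b+W)^{-1}\;S(b)\,u^{-1}S(b)^{-1}=1\ .
\end{equation}
Let $e,e'$ be the two letters labelled $b+W$, in this order. Every terminal is connected in $\Gamma_x$ to another one, so by (M1) this pair is isolated at every point of $\Ub$. The set $E_-$ consists of the letters of the first $u$. Apply Proposition \ref{isolated}(ii) with $F=0$, and write $\beta=\beta_{e'}$. Then $V'_e=b$, while $V'_{e'}$ is the potential of $\beta\cdot b$, and $\beta=0$ on $U$.

The closed sets $Y_\pm=J_\pm(C)\setminus U$ are disjoint, because $J_+(C)\cap J_-(C)=C$. Propositions \ref{isolated}(i) and \ref{coherent}(ii) therefore give a coherent family with
\[
\begin{array}{ll}
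\theta_f=1\text{ on }M&\text{for }f\in E_-\ ,\\
\theta_f=1\text{ near }Y_-\ ,\quad\theta_f=0\text{ near }Y_+\quad&\text{for }f=e,e'\ ,\\
\theta_f=0\text{ near }J(C)&\text{for }f\in E_+\ .
\end{array}
\]
The potentials $V''_f=b+\theta_f(V'_f-b)$ are coherent. On $E_-$ they equal $V_f$, so these letters still multiply to $u$ modulo $\R$. At $e$ we have $V''_e=b$, and on $E_+$ they agree with $b$ near $J(C)$. Finally, $V''_{e'}$ agrees with $\beta\cdot b$ near $J_-(C)$ and with $b$ near $J_+(C)$. Choose a smooth function $\chi$ equal to $1$ near $Y_-$ and to $0$ near $Y_+$. Then $(-\chi\beta)\cdot V''_{e'}$ agrees with $b$ near $J(C)$, and it has the same S-matrix as $V''_{e'}$. Proposition \ref{coherent}(iii) now gives
\begin{equation}\label{outside}
S(b)\,u\,S(G_1)^{-1}S(G_2)\cdots S(G_l)^{-1}\in\R\ ,
\end{equation}
where the exponents alternate and each $G_i$ agrees with $b$ near $J(C)$. Since $S(G)^{-1}S(G')=S_b(G-b)^{-1}S_b(G'-b)$, this proves the inclusion. The last assertion follows because $M\setminus J(C)$ is spacelike to $\supp F$.
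\end{proof}

For the faithfulness of our representation we need one more consequence of this argument.

\begin{prop}\label{independent}
For every compact $Z\subset M$ there is a slab $U$ such that $\G_0(Z)$ and $\Cen_0(U)$ commute and intersect in $\R$.
\end{prop}
\begin{proof}
Use $\Phi$ to identify $M$ with $\RR\times\Sigma$, where $\Sigma$ is a smooth spacelike Cauchy surface. Let $C_1\subset\Sigma$ be a compact neighbourhood of $C_0=J(Z)\cap\Sigma$, and let $U$ be a slab containing $C_1$. Since $J(Z)\subset J(C_1)$, the two groups commute by Proposition \ref{duality}.

Let $u\in\Cen_0(U)$ be a word with labels supported in $Z$. By Proposition \ref{duality} it equals a word $v$ with labels supported in a compact set $Z'$ disjoint from $J(C_1)$. The derivation of $u=v$ uses a finite set $\Psi$ of shifts. Choose a compact $C\subset\Sigma$ such that $J(C)$ contains $Z$ and the supports of these shifts. Choose a connected, relatively compact open set $B\supset C$ in $\Sigma$. Choose also smooth functions $\lambda_0,\lambda_1$ on $\Sigma$ with disjoint supports such that $\lambda_0=1$ near $C_0$ and $\lambda_1=1$ outside $C_1$.

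Let $W$ be a marker on the slab $(-\varepsilon,\varepsilon)\times B$, with $b=0$, for $0$ and the labels of $u$. Put $F=\lambda_1W$, $H=\lambda_0W$ and $G=W-F-H$. If $\varepsilon$ is small enough, the supports of $F$ and $H$ are spacelike to each other, those of $F+G$ and $G$ are spacelike to $Z$, and that of $G+H$ is spacelike to $Z'$. In the product
\[
S(W)=S(F+G)S(G)^{-1}S(G+H)
\]
the first two factors then commute with $u$, and the third with $v$, by causal relations alone. Hence \eqref{commutator} has a diagram all of whose shifts belong to $\Psi$.

Apply the proof of Proposition \ref{duality} to this diagram and to $C$. All $\beta_f$ and all labels of $u$ are supported in $J(C)$, and hence so are the $G_i$ in \eqref{outside}. As their potentials also vanish near $J(C)$, the $G_i$ are constants. Thus $u\in\R$.
\end{proof}

\section{The time slice axiom for the interacting nets}\label{sec:nets}
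We first show that a slab contains elements which are as free as the commutation relations allow.

\begin{prop}\label{free}
Let $K$ be the group generated by $S(\K)$, where $\K$ is small. Let $U$ be a slab and $b$ a compactly supported potential. Then there is $w\in\G_b(\Ub)$ with the following property. If $\rho$ is a homomorphism from $K$ to a group, and $\tau$ is an element of that group which commutes with $\rho(K\cap\Cen_b(U))$, then $\rho$ extends to $\langle K,w\rangle$ with $\rho(w)=\tau$. If $b$ is rigid on $U$, then $w$ can be chosen as a product of elements $S_b(W)$ with linear $W$ supported in $\Ub$.
\end{prop}
\begin{proof}
Call a finite sequence in $\Ub$ a chain if consecutive points are equal or causally related. Any two points of $U$ are joined by a chain, since $U$ is open and connected. Every point of $\Ub$ is chronologically related to a point of $U$, by the form of a slab. By compactness finitely many points of $U$ suffice for this. Hence there is $r\ge1$ such that any two points of $\Ub$ are joined by a chain with $r$ steps.

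Using Proposition \ref{markers}, choose $W_1,\dots,W_{2r+1}$ successively, linear in the rigid case, such that $W_j$ is a marker for $\K\cup\{0,b\}\cup\{b+W_i:i<j\}$. Put
\[
w=S_b(W_1)\cdots S_b(W_{2r+1})\ .
\]
We claim that in every relation
\begin{equation}\label{relation}
u_0w^{\epsilon_1}u_1\cdots w^{\epsilon_n}u_n=1\ ,\qquad n\ge1,\quad u_i\in K,\quad\epsilon_i=\pm1\ ,
\end{equation}
there is an index $0<i<n$ with $\epsilon_i=-\epsilon_{i+1}$ and $u_i\in\Cen_b(U)$. Granting this, the two factors adjacent to $u_i$ cancel, both in \eqref{relation} and in its proposed image under $\rho$. Induction on $n$ then shows that the image equals $1$, which proves the proposition.

Write the $u_i$ in the form \eqref{alternating} with labels in $\K\cup\{0\}$, and take a diagram for \eqref{relation}. Say that a terminal has type $j$ if its label is $b+W_j$. Each occurrence of $w^{\pm1}$ contains exactly one terminal of each type. By (M1), for $x\in\Ub$ a terminal of type $j$ is connected in $\Gamma_x$ only to terminals of the same type.

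Choose $x_0\in U$ on none of the surfaces $\Sigma_a$. The components of $\Gamma_{x_0}$ then join the terminals in isolated pairs, and by planarity these pairs do not cross. Among the pairs of type $r+1$ choose one whose letters are closest in \eqref{relation}. It belongs to consecutive occurrences $w^{\epsilon_i}$ and $w^{\epsilon_{i+1}}$, and $\epsilon_i=-\epsilon_{i+1}$. Between its letters lie $r$ nested pairs. They have the types $r+2,\dots,2r+1$ if $\epsilon_i=1$, and the types $r,\dots,1$ if $\epsilon_i=-1$. No further terminals of these types lie in between.

Suppose that one of these $r+1$ pairs is isolated at $x$, and let $z\in J(x)\cap\Ub$. By Proposition \ref{isolated}(i), no terminal strictly between its letters is connected in $\Gamma_z$ to a terminal strictly outside them. The two terminals of the next inner pair can therefore be connected only to each other, so that pair is isolated at $z$. Following chains from $x_0$, we conclude that the innermost pair is isolated at every point of $\Ub$.

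By Proposition \ref{isolated}(ii) we may replace the marker in this pair by any potential $F$ supported in $\Ub$, leaving the rest of \eqref{relation} unchanged. Hence the element
\[
S(b+F)\,u_i\,S(b+F)^{-1}\quad(\epsilon_i=1)\ ,\qquad
S_b(F)^{-1}u_i\,S_b(F)\quad(\epsilon_i=-1)
\]
does not depend on $F$. In both cases comparison with $F=0$ shows that $u_i$ commutes with $S_b(F)$. This proves the claim.
\end{proof}

Now let $g$ be a potential with past compact support. As in \cite[Section 3]{CF}, put $S_g(F)=S_b(F)$, where $b$ has compact support and agrees with $g$ near $J_-(\supp F)$. By \eqref{causal} the choice of $b$ does not matter, and one $b$ serves for all $F$ supported in a given compact set. In a representation $\pi$ of $\A$ the interacting net is
\[
\vN_g(\Oc)=\{\pi(S_g(F)):\ \supp F\subset\Oc\}''\ .
\]

\begin{thm}\label{main}
Let $\K_0\subset\F$ be a small set containing the constants, and let $\omega_0$ be a pure state on the C*-subalgebra generated by $S(\K_0)$. Then $\omega_0$ extends to a pure state of $\A$ whose GNS representation $\pi$ is faithful and has the following properties. Let $g$ be any potential with past compact support, $\Oc$ any causally convex region, and $N\subset\Oc$ any open neighbourhood of a Cauchy surface of $\Oc$. Then
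\begin{enumerate}
\item $\vN_g(N)=\vN_g(\Oc)$;
\item if $g$ is rigid on $N$, this algebra is generated by the operators $\pi(S_g(f\varphi))$, $f\in\D(N)$.
\end{enumerate}
In particular, $\vN_0(N)$ contains all bounded operators if $N$ is a neighbourhood of a Cauchy surface of $M$.
\end{thm}

\begin{proof}
We consider three kinds of tasks.
\begin{itemize}
\item[(A)] A triple $(b,U,h)$, where $b$ is a compactly supported potential, $U$ is a slab, and $h\in\G$ commutes with $\Cen_b(U)$.
\item[(A$'$)] Such a triple in which $b$ is rigid on $U$.
\item[(B)] A finite linear combination $A\in\A$ of elements of $\G$.
\end{itemize}
There are $\cc$ tasks. Regard $\cc$ as an initial ordinal, and list the tasks by the ordinals $\alpha<\cc$ in such a way that each occurs cofinally often.

We construct increasing sets $\K_\alpha\subset\F$ and compatible pure states $\omega_\alpha$ on $\A(K_\alpha)$, where $K_\alpha$ is generated by $S(\K_\alpha)$. Each step adds finitely many functionals, so all $\K_\alpha$ with $\alpha<\cc$ are small. At limit ordinals we take unions. The resulting state is pure, because its restrictions to an increasing family of subalgebras with dense union are pure.

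At step $\alpha$ we first add to $\K_\alpha$ finitely many functionals in terms of which $h$, respectively $A$, can be written. Let $K$ be the resulting group, and let $\omega'$ be a pure extension of $\omega_\alpha$ to $\A(K)$.

For a task (A) or (A$'$), take $w_\alpha$ from Proposition \ref{free}, with linear factors in case (A$'$). There is a homomorphism $\rho:\langle K,w_\alpha\rangle\to K$ which fixes $K$ and maps $w_\alpha$ to $h$. It induces a surjective $*$-homomorphism of the corresponding C*-algebras. Hence $\omega''=\omega'\circ\rho$ is a pure extension of $\omega'$, and
\begin{equation}\label{imitate}
\omega''\bigl(X^*(w_\alpha-h)^*(w_\alpha-h)X\bigr)=0\ ,\qquad X\in\A(K_\alpha)\ .
\end{equation}

For a task (B), let $K^1\subset K$ be generated by $\R$ and the finitely many S-matrices occurring in $A$. Choose $U$ by Proposition \ref{independent} for the union of their supports. Put $K^2=K\cap\Cen_0(U)$, and take $w_\alpha$ from Proposition \ref{free} with $b=0$. The groups $K^1$ and $K^2$ commute and intersect in $\R$. So the tensor product of representations of $\A(K^1)$ and $\A(K^2)$ is a representation of $\A(K^1K^2)$. Extending a suitable product state, we obtain a state $\sigma$ of $\A(K)$ with
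\[
\sigma(A^*A)=\|A\|^2\ ,\qquad\sigma=\omega'\text{ on }\A(K^2)\ .
\]
In the direct sum of the GNS representations of $\omega'$ and $\sigma$, the two cyclic vectors generate orthogonal subspaces with equivalent cyclic representations of $K^2$. Let $\tau$ be the unitary which exchanges these subspaces by the equivalence, and thus the two vectors, and which is the identity on their orthogonal complement. It commutes with $K^2$, so the representation extends to $\langle K,w_\alpha\rangle$ with $w_\alpha\mapsto\tau$. The cyclic vector of $\omega'$ then defines an extension $\omega''$ of $\omega'$ with
\begin{equation}\label{norm}
\omega''(w_\alpha^*A^*Aw_\alpha)=\|A\|^2\ .
\end{equation}
The extensions of the pure state $\omega'$ which satisfy \eqref{norm} form a nonempty compact face of the state space. So we may choose $\omega''$ to be pure.

In all cases we finish the step by adding the labels of $w_\alpha$, which gives $\K_{\alpha+1}$, and by extending $\omega''$ to a pure state $\omega_{\alpha+1}$.

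Because of the tasks (B), the groups $K_\alpha$ exhaust $\G$. The $\omega_\alpha$ thus define a pure state of $\A$. Let $\pi$ be its GNS representation, with cyclic vector $\Omega$. By \eqref{norm}, $\pi$ is isometric on a dense subalgebra, so it is faithful. By \eqref{imitate}, $\pi(w_\alpha)$ and $\pi(h)$ coincide on $\pi(\A(K_\alpha))\Omega$, and these spaces increase to a dense subspace. Therefore
\begin{equation}\label{limit}
\pi(w_\alpha)\longrightarrow\pi(h)\quad\text{strongly}
\end{equation}
as $\alpha$ runs through the occurrences of any fixed task (A) or (A$'$).

Now let $g,\Oc,N$ be as in the statement, and let $\supp F\subset\Oc$. By Proposition \ref{surface}, $N$ contains a smooth spacelike Cauchy surface $\Sigma$ of $\Oc$. It is connected, and it is acausal in $M$ because $\Oc$ is causally convex. The set $C=J(\supp F)\cap\Sigma$ is compact. Every inextendible causal curve through $\supp F$ meets $C$, so $J(\supp F)\subset J(C)$. Choose a slab $U$ with $C\subset U$ and $\Ub\subset N$. Choose a compactly supported $b$ which agrees with $g$ near $J_-(\Ub\cup\supp F)$.

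By Proposition \ref{duality}, $(b,U,S_b(F))$ is a task (A). The operators $\pi(w_\alpha)$ belonging to it lie in $\vN_g(N)$, and by \eqref{limit} they converge to $\pi(S_g(F))$. This proves (i). If $g$ is rigid on $N$, the same triple is also a task (A$'$), which proves (ii). The last assertion follows from (i) and the irreducibility of $\pi$.
\end{proof}

The set $\K_0$ may consist of the constants alone. It may also contain all functionals of degree less than $m$, together with any countable set of further ones. The linear functionals generate the Weyl algebra \cite{BF}. Thus every pure state of the free field extends to a state as in the theorem. With $m=3$, statement (ii) applies for example to the interaction $\lambda\varphi^4$ wherever $\lambda\ne0$.

Interactions without any restriction on their support, such as constant couplings, are covered as well. Under the isomorphism with $\A$ given in \cite[Section 3]{BDFR}, their S-matrices for a fixed compact set are conjugate to the $S_b(F)$ by a single unitary, for a suitable $b$. So \eqref{limit} applies to them too.

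The result is sharp in two respects. First, by \eqref{limit} the algebra $\pi(\G_b(\Ub))''$ contains every element of $\pi(\G)$ whose preimage commutes with $\Cen_b(U)$. Conversely, in any faithful representation an element of $\A$ in this weak closure must commute with $\Cen_b(U)$ in $\A$. Second, the weak closure cannot be replaced by the norm closure in any faithful representation, for the reason noted in \cite{BDFR2}. To see this, fix $x\in\Oc\setminus N$. Let $\nu(F)=1$ if the potential of $F$ has degree at least two at $x$, and $\nu(F)=0$ otherwise. The map $S(F)\mapsto(-1)^{\nu(F)}S(F)$ respects all relations. It defines an automorphism of $\A$ which fixes the C*-algebra of $N$ pointwise, but not that of $\Oc$.

\section{Appendix}
We used the following standard fact in Sections \ref{sec:diagrams} and \ref{sec:nets}.

\begin{prop}\label{surface}
Let $X_+$ be past compact and $X_-$ future compact in a globally hyperbolic spacetime, with $X_+\cap J_-(X_-)=\emptyset$. Then there is a smooth spacelike Cauchy surface $\Sigma$ with $X_\pm\subset I_\pm(\Sigma)$. In particular, every open neighbourhood $N$ of a Cauchy surface $\Sigma_0$ contains a smooth spacelike Cauchy surface.
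\end{prop}
\begin{proof}
For every $x$ we have $J_+(X_+)\cap J_-(x)=J_+(X_+\cap J_-(x))\cap J_-(x)$, which is compact. Hence $J_+(X_+)$ is closed and contains no inextendible causal curve. The same holds for $J_-(X_-)$, and the two sets are disjoint. The complement of their union is open and causally convex, and by connectedness every inextendible causal curve meets it. It is globally hyperbolic, so it has a smooth spacelike Cauchy surface \cite{BS}. This is a Cauchy surface of the whole spacetime and has the required property. For the last assertion take $X_\pm=J_\pm(\Sigma_0)\setminus N$.
\end{proof}

\end{document}
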